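\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\sat}{\mathbf{SAT}}
\newcommand{\eval}{\textsf{Eval}}

\title{Width-parameterized SAT: A Short Proof of the Time-Space Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lou, Papakonstantinou and Tang showed that a CNF formula, given with an $N$-node tree decomposition of width $w$ of its incidence graph, can be decided in time $O^*(3^{(\lambda_c(\log N-c)+c)(1-\epsilon)w})$ and space $O^*(2^{c\epsilon w})$. Here $c\ge2$ and $0<\epsilon<1$ are parameters, and $\lambda_c>1$ comes from the analysis of a family of unbalanced recursions.

We give a short, self-contained proof by a single balanced recursion, which passes blocks of the dynamic programming tables from one subproblem to the next. The resulting bound is stronger: the satisfying assignments can be counted in time $O^*(2^{w+(1-\epsilon)w\log N})$ and space $O^*(2^{\epsilon w})$.
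\end{abstract}

\section{Introduction}

Satisfiability ($\sat$) of a formula of tree-width $w$ can be decided by dynamic programming in time and space exponential in $w$. Alekhnovich and Razborov \cite{AR02} asked how much can be done with less space. Divide and conquer uses only polynomial space, but puts a factor $\log N$ in the exponent of the running time, where $N$ is the number of bags. The main theorem of Chen, Lou, Papakonstantinou and Tang \cite{CLPT11}, restated below as Theorem~\ref{thm:clpt}, trades the constant in front of this factor against space.

Their algorithm splits the decomposition recursively. For each subtree it stores a table indexed by \emph{joint} assignments to all the earlier splitting nodes on its boundary. The table is exponential in the number of these nodes, so that number has to be kept below a constant, and balanced splitting is ruled out. The special splitting rules, their recurrences and the constants $\lambda_c$ are all there to meet this restriction. We show that joint tables are unnecessary.

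\paragraph{Related work}
An expanded version of \cite{CLPT11} appeared with Allender \cite{ACLPT14}. We follow the statements of the preprint, and know of no later proof of the tradeoff. Polynomial-space recursion on decompositions is also studied in \cite{Dar01,BDP09,FY14}, and its complexity-theoretic limits in \cite{ACLPT14,PW15}. Tradeoffs that add caches to such recursions appear in \cite{Dar01,DMPS25}.

The closest precedent for our algorithm is the short-path subroutine of Barnes, Buss, Ruzzo and Schieber \cite{BBRS98} for directed reachability. It partitions the vertices into groups, enumerates the groups recursively, and propagates a vector indexed by one group at a time. Edenhofer \cite{Ede26} uses this recursion to count walks in catalytic space. On a path, Algorithm~\ref{alg} below is essentially their recursion.

Our treatment of clauses is also known. Counting satisfying assignments by inclusion--exclusion goes back to Iwama \cite{Iwa89}, and Slivovsky and Szeider \cite{SS20} used the related zeta and M\"obius transforms to count in time $O^*(2^w)$ with exponential space.

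\paragraph{Our contribution and techniques}
We carry the idea of \cite{BBRS98} from paths to trees, and show that it gives the whole tradeoff. A subtree is treated as a map that takes one table at each of its leaves and returns one table at its top. The map is linear in each table, so a table may be fed to it one small block at a time. The sizes of the boundary tables now add instead of multiplying. Hence the number of boundary nodes is irrelevant, and we can always split in the middle.

Section~\ref{sec:prelim} writes the number of satisfying assignments as a sum of products along the tree. Section~\ref{sec:basic} proves two facts about splitting, and Section~\ref{sec:tradeoff} gives the algorithm. No earlier result is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are binary. The CNF formula $\phi$ has $n$ variables and $m$ clauses of any length. We write $|\phi|=n+m$, and $\#\phi$ for the number of satisfying truth assignments. The notation $O^*$ hides factors polynomial in the length of the input, which includes the decomposition.

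\subsection{Tree-width}
The \emph{incidence graph} $G_\phi$ has a vertex for every variable and every clause, and an edge $xC$ whenever the variable $x$ occurs in the clause $C$.

\begin{definition}\label{def:td}
A \emph{tree decomposition} of $G_\phi$ is a tree $T$ with a set $X_t$ of vertices, called a \emph{bag}, at each node $t$. The two ends of every edge of $G_\phi$ must share a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree.
\end{definition}

Throughout, $T$ is given and has $N$ nodes of any degree. Its largest bag has size $k$, and its \emph{width} is $w=k-1$. Root $T$ anywhere, add a new root above it, and add a new child below each leaf. The new nodes get empty bags. Call the resulting tree $T^+$; it has at most $2N$ edges. When we write an edge as $st$, the node $s$ is the parent of $t$.

\subsection{Assignments and tree decompositions}
An \emph{assignment} at a node $t$ is an element of $A_t=\{0,1\}^{X_t}$, so it gives bits to clauses as well as to variables. A node with an empty bag has exactly one assignment.

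For a vector $\sigma$ of bits on all vertices of $G_\phi$, consider the following factors.
\begin{itemize}
\item Each clause $C$ has the factor $(-1)^{\sigma(C)}$.
\item Each edge $xC$ has a factor that is $0$ if $\sigma(C)=1$ and the value $\sigma(x)$ satisfies $C$, and is $1$ otherwise.
\end{itemize}
Allot each factor to one node of $T$ whose bag contains the vertices it depends on. Let $W_t:A_t\to\{-1,0,1\}$ be the product of the factors allotted to $t$, the empty product being $1$. For an edge $st$ of $T^+$, put
\[
M_t(a,a')=\begin{cases}W_t(a')&\text{if $a\in A_s$ and $a'\in A_t$ agree on $X_s\cap X_t$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:count}
$\displaystyle \#\phi=\sum_{(a_t)}\ \prod_{st\in T^+}M_t(a_s,a_t)$, where the sum is over all choices of one assignment $a_t\in A_t$ at every node of $T^+$.
\end{lemma}

\begin{proof}
Only choices that agree along every edge contribute. By Definition~\ref{def:td}, these correspond bijectively to the vectors $\sigma$. So the right-hand side is the sum over $\sigma$ of the product of all factors.

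Fix the bits of the variables. Every factor involves exactly one clause, so the sum over the clause bits is a product over the clauses. For a clause $C$, the choice $\sigma(C)=0$ contributes $1$. The choice $\sigma(C)=1$ contributes $0$ if $C$ is true and $-1$ if $C$ is false. Thus the product is $1$ when $\phi$ is true and $0$ otherwise.
\end{proof}

\section{Basic results on splitting}\label{sec:basic}

\subsection{Splitting nodes}

\begin{definition}
A \emph{piece} is a subtree $P$ of $T^+$ whose top node has exactly one child in $P$. Its \emph{leaves} are the nodes with no child in $P$. The nodes other than the top and the leaves are \emph{inner}.

Let $v$ be an inner node with children $u_1,\dots,u_d$ in $P$. \emph{Splitting $P$ at $v$} gives pieces $P_0,\dots,P_d$. For $i\ge1$, the piece $P_i$ consists of the edge $vu_i$ and everything in $P$ below $u_i$. The piece $P_0$ is $P$ with all nodes strictly below $v$ removed.
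\end{definition}

These pieces partition the edges of $P$, and $v$ is their only shared node. It is a leaf of $P_0$ and the top of the others. The tree $T^+$ is a piece with $N$ inner nodes, and a piece without inner nodes is a single edge. The next lemma is the usual centroid argument.

\begin{lemma}\label{lem:half}
In a piece with $q\ge1$ inner nodes, one can find in polynomial time an inner node $v$ such that, after splitting at $v$, each of $P_0,\dots,P_d$ has at most $q/2$ inner nodes.
\end{lemma}

\begin{proof}
Call an inner node heavy if more than $q/2$ inner nodes lie at or below it. The child of the top is heavy. Take a lowest heavy node $v$. The bound holds for $P_0$ because $v$ is heavy, and for the other pieces because no child of $v$ is.
\end{proof}

\subsection{Splitting nodes and tables}
A \emph{table} at $t$ is a function $A_t\to\mathbb Z$. Tables at the same node are added and multiplied entry by entry. Let $P$ be a piece with top $r$, and let $h$ supply a table $h_\ell$ at each leaf $\ell$ of $P$. Define the table $P[h]$ at $r$ by
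\begin{equation}\label{eq:value}
P[h](a)=\sum_{(a_t)_{t\in P}:\ a_r=a}\ \ \prod_{st\in P}M_t(a_s,a_t)\prod_{\ell\text{ leaf of }P}h_\ell(a_\ell).
\end{equation}
Any tables that $h$ supplies at other nodes are ignored. By Lemma~\ref{lem:count}, if all leaf tables of $T^+$ equal $1$, then the only entry of $T^+[h]$ is $\#\phi$.

\begin{lemma}\label{lem:split}
Split $P$ at $v$, and let $\mathcal Q$ be a partition of $A_v$. For $Q\in\mathcal Q$, let $g_Q$ be the table at $v$ that equals $\prod_{i=1}^dP_i[h]$ on $Q$ and vanishes elsewhere. Then
\[
P[h]=\sum_{Q\in\mathcal Q}P_0[h,g_Q],
\]
where $g_Q$ is used as the table at the leaf $v$ of $P_0$.
\end{lemma}

\begin{proof}
In \eqref{eq:value}, fix the assignments at the nodes of $P_0$ and sum over the nodes strictly below $v$. The pieces $P_1,\dots,P_d$ share only $v$, so their factors sum to $\prod_{i=1}^dP_i[h](a_v)=\sum_Qg_Q(a_v)$. For each $Q$, the remaining sum is the definition of $P_0[h,g_Q]$.
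\end{proof}

\section{An algorithm for time-space tradeoffs}\label{sec:tradeoff}

For an integer $c\ge2$, let $x_c\in(1,2)$ be the positive root of $x^c=x^{c-1}+\dots+x+1$, and let $\lambda_c=1/\log x_c$.\footnote{The definition is printed in \cite{CLPT11} as $-\log x_c$. The values tabulated there, such as $\lambda_2\approx1.441$, are those of $1/\log x_c$.} We only need that $\lambda_c>1$.

\begin{theorem}[{\cite[Theorem 1]{CLPT11}}]\label{thm:clpt}
Fix an integer $c\ge2$ and $0<\epsilon<1$. Given $\phi$ and a tree decomposition of $G_\phi$ with width $w$ and $N$ nodes, satisfiability can be decided in
\[
\text{time }\ O^*\big(3^{(\lambda_c(\log N-c)+c)(1-\epsilon)w}\big)\qquad\text{and space }\ O^*\big(2^{c\epsilon w}\big).
\]
\end{theorem}

The time bound has to be read asymptotically in $N$, since its exponent is negative at $N=1$. We prove it for all $N\ge N_0=2^{\max\{c,\,1/(1-\epsilon)\}}$, and treat smaller $N$ in Remark~\ref{rem:small}. It follows from a stronger statement, which holds for every $N$.

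\begin{theorem}\label{thm:main}
Given $\phi$, a tree decomposition of $G_\phi$ with $N$ bags of size at most $k$, and an integer $0\le b\le k$, one can compute $\#\phi$ deterministically in
\[
\text{time }\ O^*\big(2^{k+(k-b)\log N}\big)\qquad\text{and space }\ O^*\big(2^{b}\big).
\]
\end{theorem}

\subsection{Blocks}
Order each bag. Put two assignments at $t$ in the same \emph{block} if they agree outside the first $b$ elements of $X_t$. A node then has at most $K=2^{k-b}$ blocks, each of size at most $2^b$. A table is \emph{small} if it vanishes outside one block. We store a small table as the name of that block together with the entries on it.

\subsection{The tradeoff algorithm}
Algorithm~\ref{alg} receives a piece $P$, a block $Q$ at its top, and small tables $h$ at its leaves. It returns the entries of $P[h]$ on $Q$.

\begin{algorithm}[h]
\caption{$\eval(P,Q,h)$}\label{alg}
\begin{algorithmic}[1]
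\IF{$P$ is a single edge $r\ell$}
  \RETURN the table $a\mapsto\sum_{a'}M_\ell(a,a')h_\ell(a')$ on $Q$\label{line:base}
\ENDIF
\STATE split $P$ into $P_0,\dots,P_d$ at the node $v$ of Lemma~\ref{lem:half}
\STATE $f\leftarrow0$ on $Q$
\FORALL{blocks $Q'$ at $v$}
  \STATE $g\leftarrow\prod_{i=1}^d\eval(P_i,Q',h)$, multiplying in one factor at a time
  \STATE $f\leftarrow f+\eval(P_0,Q,(h,g))$
\ENDFOR
\RETURN $f$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\eval$ on $T^+$, with the only block of its root and with all leaf tables equal to $1$. Line~\ref{line:base} is \eqref{eq:value} for a single edge, and the loop is Lemma~\ref{lem:split}. By induction, the output is $\#\phi$. Since $0\le\#\phi\le2^n$, we do all arithmetic modulo $2^{n+1}$, so every entry has $n+1$ bits.

\emph{Space.} By Lemma~\ref{lem:half}, a piece at depth $j$ of the recursion has at most $N/2^j$ inner nodes. So the depth is at most $D=\lfloor\log N\rfloor+1$. The tables $h$ are passed by reference, and each active call holds a constant number of small tables of its own. The space is therefore $O^*(2^b)$.

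\emph{Time.} Line~\ref{line:base} takes time $O^*(2^b)$. Indeed, sort the at most $2^b$ numbers $W_\ell(a')h_\ell(a')$ by the restriction of $a'$ to $X_r\cap X_\ell$, add up those with the same restriction, and look up each $a\in Q$ by binary search. Multiplying or adding in a returned table also takes time $O^*(2^b)$, which we charge to the call that returned it. So each call costs $O^*(2^b)$.

The splitting node depends only on the piece. Hence the distinct pieces at depth $j$ are edge-disjoint, and there are at most $2N$ of them. A call on $P$ makes at most $K$ calls on each $P_i$, so each piece at depth $j$ is called at most $K^j$ times. There are thus at most $2N(D+1)K^D$ calls, and the total time is
\[
O^*(2^bK^D)=O^*\big(2^{k+(k-b)\lfloor\log N\rfloor}\big).\qedhere
\]
\end{proof}

\subsection{Choosing the block size}

\begin{proof}[Proof of Theorem~\ref{thm:clpt}]
Let $L=\log N\ge\max\{c,1/(1-\epsilon)\}$. Apply Theorem~\ref{thm:main} with $b=\min\{k,\lceil2\epsilon k\rceil\}$. The space is $O^*(2^{2\epsilon w})$, which is $O^*(2^{c\epsilon w})$.

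If $\epsilon\ge1/2$, then $b=k$, and the exponent of the running time is $k\le(1-\epsilon)kL$. If $\epsilon<1/2$, then $b\ge2\epsilon k$, and since $L\ge2$ the exponent is at most
\[
k\big(1+(1-2\epsilon)L\big)\le(1-\epsilon)k(L+1)\le\tfrac32(1-\epsilon)kL.
\]
As $2^{3/2}<3$, in both cases the time is $O^*(3^{(1-\epsilon)kL})$. Replacing $k$ by $w$ changes this by a factor of at most $3^L=N^{\log3}$, which is polynomial. Finally, $L\le\lambda_c(L-c)+c$, because $\lambda_c>1$ and $L\ge c$.
\end{proof}

\begin{remark}\label{rem:small}
For $N<N_0$, the same algorithm uses the same space and time $O^*(2^{O(w)})$, with a constant depending on $c$ and $\epsilon$. The running-time recurrences of \cite{CLPT11} contain an additive term $2^{O(w)}$, which their theorem omits. With that term kept, we have proved Theorem~\ref{thm:clpt} for every $N$. It cannot be omitted for every $N$, because each formula has a decomposition with one bag. It can be omitted whenever $N\ge w$, for example when bags are built up one vertex at a time, since $N<N_0$ then bounds the width.
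\end{remark}

The tradeoff is also stated in \cite{CLPT11} in terms of $\log|\phi|$. In that form the number of bags plays no role.

\begin{corollary}\label{cor}
For $0\le\epsilon\le1$, given any tree decomposition of $G_\phi$ of width $w$, one can compute $\#\phi$ in time $O^*(2^{w+(1-\epsilon)w\log|\phi|})$ and space $O^*(2^{\epsilon w})$.
\end{corollary}

\begin{proof}
As long as some bag is contained in an adjacent bag, merge the two. Afterwards every node is the highest node containing some vertex, so $N\le|\phi|$. Apply Theorem~\ref{thm:main} with $b=\lceil\epsilon k\rceil$.
\end{proof}

In particular, for fixed $0<\epsilon<1$ this gives, on all inputs, the time $O^*(3^{1.441(1-\epsilon)w\log|\phi|})$ and space $O^*(2^{2\epsilon w})$ announced in the abstract of \cite{CLPT11}.

\section{Conclusions}
One balanced recursion gives the tradeoff for all $c$ at once. It also removes the factor $\lambda_c$ from the exponent of the time and the factor $c$ from the exponent of the space, and lowers the base from $3$ to $2$. This is consistent with the optimality results of \cite{CLPT11}, which concern only algorithms that store joint tables.

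For every fixed $\epsilon<1$, the factor $\log|\phi|$ remains in the exponent of Corollary~\ref{cor}. Our argument does not settle the conjecture of \cite{CLPT11} that removing this factor forces space $2^{\Omega(w)}$.

\begin{thebibliography}{ACLPT14}
\bibitem[ACLPT14]{ACLPT14} E.~Allender, S.~Chen, T.~Lou, P.~A. Papakonstantinou and B.~Tang. Width-parametrized SAT: time-space tradeoffs. \emph{Theory of Computing}, 10(12):297--339, 2014.
\bibitem[AR02]{AR02} M.~Alekhnovich and A.~A. Razborov. Satisfiability, branch-width and Tseitin tautologies. In \emph{Proc. 43rd FOCS}, pages 593--603, 2002.
\bibitem[BBRS98]{BBRS98} G.~Barnes, J.~F. Buss, W.~L. Ruzzo and B.~Schieber. A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity. \emph{SIAM J. Comput.}, 27(5):1273--1282, 1998.
\bibitem[BDP09]{BDP09} F.~Bacchus, S.~Dalmao and T.~Pitassi. Solving \#SAT and Bayesian inference with backtracking search. \emph{J. Artif. Intell. Res.}, 34:391--442, 2009.
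\bibitem[CLPT11]{CLPT11} S.~Chen, T.~Lou, P.~Papakonstantinou and B.~Tang. Width-parameterized SAT: time-space tradeoffs. arXiv:1108.2385, 2011.
\bibitem[Dar01]{Dar01} A.~Darwiche. Recursive conditioning. \emph{Artificial Intelligence}, 126:5--41, 2001.
\bibitem[DMPS25]{DMPS25} K.~Deeds, T.~C. Merkl, R.~Pichler and D.~Suciu. The space-time complexity of sum-product queries. arXiv:2509.11920, 2025.
\bibitem[Ede26]{Ede26} R.~Edenhofer. A space-space trade-off for directed $st$-connectivity. arXiv:2602.21088, 2026.
\bibitem[FY14]{FY14} M.~F\"urer and H.~Yu. Space saving by dynamic algebraization. arXiv:1406.3414, 2014.
\bibitem[Iwa89]{Iwa89} K.~Iwama. CNF satisfiability test by counting and polynomial average time. \emph{SIAM J. Comput.}, 18(2):385--391, 1989.
\bibitem[PW15]{PW15} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. arXiv:1509.05896, 2015.
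\bibitem[SS20]{SS20} F.~Slivovsky and S.~Szeider. A faster algorithm for propositional model counting parameterized by incidence treewidth. In \emph{Proc. SAT}, 2020.
\end{thebibliography}

\end{document}
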